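# Interference and radiation in the annihilation of top-philic scalar dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a real scalar dark matter particle that couples to the top quark through a vector-like mediator and a contact operator. We derive the complete $\mathcal O(\alpha_s)$ correction to its $s$-wave annihilation rate, with exact mass dependence and including the interference of the two interactions, which is maximal. We also compute the emission of Higgs and longitudinal weak bosons. This channel equals the two-body one for dark matter masses near 2 TeV, and for heavy dark matter it exceeds virtual internal bremsstrahlung of gluons at every mediator mass. We obtain an analytic relic density relation with two inequivalent branches, and a lower bound on the annihilation rate that holds for any contact coefficient.

## 1 Introduction

The measured dark matter (DM) abundance [1],

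$$\Omega_{DM}h^2=0.120\pm0.001, \tag{1.1}$$

is reproduced by a heavy self-conjugate thermal relic if its annihilation cross section is close to $\sigma_{\rm th}=2.2\times10^{-26}\,{\rm cm^3/s}$ [2]. This condition fixes the couplings that enter all predictions for detection, so an incomplete annihilation rate affects the whole phenomenology of a model.

In this work we consider a real scalar $S$ that couples to the top quark through a vector-like fermion $T$ [3–5]. Motivated by composite Higgs models, Cornell, Deandrea, Flacke, Fuks and Mason [6] added an $SSt\bar t$ contact operator. They obtained a semi-analytic relation between its coefficient and the $STt$ Yukawa coupling by adding three cross sections: the Born mediator term, the Born contact term, and virtual internal bremsstrahlung (VIB) of a gluon for massless quarks. The interference was reported to be at most 2% and was dropped. Related composite-inspired scenarios have since been studied in Refs. [7, 8].

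The most complete QCD treatment that we know of is due to Colucci, Giacchino, Tytgat and Vandecasteele [5], for the model without the contact operator. Following Ref. [9], they combine exact hard gluon emission with the virtual corrections to a point-like vertex. The loops containing the mediator are not computed. For neutralinos, full QCD corrections are available [10], and Higgs emission is known to lift the helicity suppression of Majorana DM annihilation [11]. Higgs emission is absent from the cross sections of Refs. [4–6].

We improve on these results in three ways.

1. We compute the missing box, vertex and self-energy diagrams, and obtain the full next-to-leading-order (NLO) QCD $s$-wave cross section with both interactions present.
2. We compute Higgs and Goldstone boson emission, and prove sharp bounds on its ratio to gluon VIB. The latter was previously identified as the dominant channel above about 5 TeV [4].
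3. We solve the resulting relic condition analytically. The solution differs from that of Ref. [6] at order one.

Section 2 presents the model, the cross section and the relic relation. Sections 3 and 4 give consequences for direct and indirect detection, and section 5 contains our conclusions. The QCD calculation is detailed in appendix A, and the inequalities are proved in appendix B. All quoted numbers are evaluations of the closed formulae; we perform no numerical scan.

## 2 Heavy dark matter with a mediator and a contact term

The fields $S$ and $T$ are odd under a $\mathbb Z_2$ symmetry, and $T$ has the quantum numbers of $t_R$. The relevant interactions are

$$\mathcal L\supset \tilde y_t\,S\,\bar T P_R t-\Big(y_t-\frac{c}{\sqrt2\,v_h}S^2\Big)\bar Q_L\tilde\phi\, t_R+{\rm h.c.}, \tag{2.1}$$

where $\phi$ is the Higgs doublet, $v_h=246$ GeV and $c$ is real. The last operator is the lowest-dimensional gauge-invariant completion of $\frac c2S^2\bar tt$. With this normalisation, $c$ is the $C/\Lambda$ that appears in the cross section of Ref. [6]. As in that work, we set the Higgs portal to zero.

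We take $m_t<m_S\le m_T$. Masses are pole masses, while $c$ and $\tilde y_t$ are $\overline{\rm MS}$ couplings at a scale $\mu$. We define

$$R=\frac{m_T^2}{m_S^2},\quad z=\frac{m_t^2}{m_S^2},\quad \rho=\beta^2=1-z,\quad \Delta=R+\rho,\quad \eta=\frac{C_F\alpha_s}{4\pi},\quad L_\mu=\ln\frac{\mu^2}{m_T^2}.$$

The running top mass $\bar m_t$ obeys $m_t=\bar m_t(1+\eta\delta_m)$, with $\delta_m=3\ln(\mu^2/m_t^2)+4$.

For DM at rest, the mediator in $SS\to t(p_1)\bar t(p_2)$ carries momentum $q=(p_1-p_2)/2$. The Dirac equation gives $2\bar u\not{q}P_Rv=m_t\bar uv$, so that

$$\mathcal M_{\rm LO}=(c+c_T)\,\bar uv,\qquad \sigma v_{\rm LO}=\frac{N_c}{4\pi}\beta^3(c+c_T)^2,\qquad c_T=\frac{\tilde y_t^2m_t}{m_S^2\Delta}. \tag{2.2}$$

The equivalence of mediator exchange to a scalar vertex was already noted in Ref. [5]. It implies that the interference is maximal. At $c=c_T$ the rate is twice the incoherent sum, and at $c=-c_T$ it vanishes. We therefore disagree with the estimate of Ref. [6]. Near the cancellation, radiative processes are the leading contribution.

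Our main result is the $s$-wave cross section including these processes,

$$\boxed{\;\sigma v=\frac{N_c}{4\pi}\left[\mathcal N\,(c+\hat c_T)^2+\eta\,\frac{\tilde y_t^4}{m_S^2}\,J+\kappa\,\big(c^2+2\omega_1c\,\hat c_T+\omega_2\hat c_T^2\big)\right]\;} \tag{2.3}$$

with

$$\hat c_T=c_T\Big[1+\eta\Big(V+\frac I{\beta^3}\Big)\Big],\qquad \kappa=\frac{m_S^2}{6\pi^2v_h^2}\simeq\Big(\frac{m_S}{1.9\ {\rm TeV}}\Big)^2. \tag{2.4}$$

The first two terms of eq. (2.3) are complete through $\mathcal O(\alpha_s)$ and exact in the masses. The third describes Higgs and Goldstone emission at leading power in $v_h^2/m_S^2$. Completing the square in the first term, and using $\hat c_T$ in the third, only affects terms beyond this accuracy.

### 2.1 QCD corrections

The factor $\mathcal N=\beta^3[1+\eta(4F_H+2\delta_m)]$ is the known inclusive correction to a scalar vertex [12]. With $x=(1-\beta)/(1+\beta)$,

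$$\begin{aligned}F_H={}&\frac{1+\beta^2}{\beta}\Big[4{\rm Li}_2(x)+2{\rm Li}_2(-x)+3\ln x\ln\frac2{1+\beta}+2\ln x\ln\beta\Big]\\&-3\ln\frac4z-4\ln\beta-\frac{3+34\beta^2-13\beta^4}{16\beta^3}\ln x+\frac{3(7\beta^2-1)}{8\beta^2}.\end{aligned} \tag{2.5}$$

The loops containing the mediator leave the finite remainder

$$\begin{aligned}V={}&3L_\mu+2+2B-\frac\Delta\rho+\frac{R^2+4R\rho-\rho^2}{\rho^2}\ln\frac\Delta R+2(R+1+z)\,C_0\\&+\frac{R-1-z}{\rho}\Big(2+\ln\frac Rz-B+\Delta C_0\Big),\end{aligned} \tag{2.6}$$

where, with $h(x)=xR+(1-x)z-x(1-x)$,

$$B=-\int_0^1dx\,\ln\frac{h(x)}R,\qquad C_0=-\int_0^1\frac{dx}{h(x)-x\Delta}\ln\frac{h(x)}{x\Delta}. \tag{2.7}$$

For the emission of a boson of momentum $k$, we use $a=p_1\!\cdot k/m_S^2$ and $b=p_2\!\cdot k/m_S^2$, together with

$$w=a+b,\quad s_{12}=4-2w,\quad \Theta=s_{12}ab-zw^2,\quad \Delta_a=\Delta-a,\quad\Delta_b=\Delta-b.$$

The Dalitz region is $a,b>0$ with $\Theta\ge0$. The real-emission remainders are the following finite integrals over it:

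$$I=\frac14\int da\,db\;\frac{2(R-\rho)\Theta+w^2(\Delta w-2ab)}{ab\,\Delta_a\Delta_b}, \tag{2.8}$$

$$J=\frac14\int \frac{da\,db}{\Delta_a^2\Delta_b^2}\Big\{s_{12}(a^2+b^2)-\frac{2z}{\Delta^2}\big[2R\,\Theta+w^2(\Delta w-ab)\big]\Big\}. \tag{2.9}$$

The integrand of $J$ is a squared amplitude, so $J>0$.

These expressions take a closed form for $z\to0$ at fixed $R>1$. Let

$$\Delta_0=R+1,\qquad L=\ln\frac{R+1}{R-1},\qquad Y=2\Big[{\rm Li}_2\Big(\frac1R\Big)-{\rm Li}_2\Big(\!-\frac1R\Big)-{\rm Li}_2\Big(\frac2{\Delta_0}\Big)\Big].$$

Then, to the same order in $\alpha_s$,

$$\mathcal N\simeq1+\eta\Big(17+6\ln\frac{\mu^2}{4m_S^2}\Big),\quad \hat c_T\simeq\frac{\tilde y_t^2\bar m_t}{m_S^2\Delta_0}(1+\eta K),\quad J=J_0(R-z)-\frac{zJ_1}{2\Delta_0^2}+o(z), \tag{2.10}$$

with

$$\begin{aligned}K={}&6L_\mu+\frac{11R+19}2+(R+2)\ln\frac R4+4(2R-1)\ln\frac{\Delta_0}R-\frac{(R-1)(7R+9)}4L\\&+\Delta_0^2\Big[\frac L2\ln\frac{4R}{\Delta_0^2}-{\rm Li}_2\Big(\frac2{\Delta_0}\Big)\Big]-\frac{7R^2-10R-1}4Y,\\[4pt]J_0(R)={}&\frac{8R+6}{\Delta_0}-\frac{(4R+1)(R-1)}RL-2\Delta_0Y,\\[4pt]J_1={}&48R+12-\frac4R+\frac8{R-1}-\Big(24R^2-12R-6-\frac2{R^2}\Big)L-2(3R+1)^2Y.\end{aligned} \tag{2.11}$$

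The function $J_0$ reproduces the known massless VIB rate [13]. To our knowledge, $V$, $K$ and $J_1$ are new.

The prescription of Ref. [5] replaces $V$ by a term that does not depend on the mediator mass. As noted there, the difference can be absorbed into $\tilde y_t$ if this coupling is only fitted to the relic density. The full $V$ is needed to relate that fit to the Lagrangian coupling. It also cancels the $R$-dependent collinear logarithm $\ln z$ contained in $I$.

### 2.2 Higgs and longitudinal weak boson emission

For $m_S\gg v_h$, the equivalence theorem allows us to compute $SS\to Q_L(p_1)\,\bar t_R(p_2)\,\phi(k)$ with massless final states. Since $T$ does not couple to $\phi$, only two graphs contribute: the contact vertex, and emission from an off-shell $t_R$ produced by mediator exchange.

In the second graph, the mediator momentum is $(p_1+k-p_2)/2$. Acting on the massless spinor $v(p_2)$, its numerator becomes $(\not{p}_1+\not{k})/2$ and cancels the top propagator. Hence

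$$\mathcal M=\Big[\frac{\sqrt2c}{v_h}+\frac{y_t\tilde y_t^2}{m_S^2(\Delta_0-a)}\Big]\bar uP_Rv=\frac{\sqrt2}{v_h}\Big[c+c_T\frac{\Delta_0}{\Delta_0-a}\Big]\bar uP_Rv. \tag{2.12}$$

The spin sum is $m_S^2s_{12}$. Colour, isospin and the conjugate process supply a factor $4N_c$. We use $d\Phi_3=m_S^2\,da\,db/(128\pi^3)$, the flux factor $1/(4m_S^2)$ and $\int db\,s_{12}=(2-a)^2$, which give

$$\sigma v_\phi=\frac{N_c}{4\pi}\,\kappa\int_0^2da\;\frac38(2-a)^2\Big[c+c_T\frac{\Delta_0}{\Delta_0-a}\Big]^2. \tag{2.13}$$

This is the last term of eq. (2.3), with

$$\omega_1=\frac{3\Delta_0}8\big[4-2R+(R-1)^2L\big],\qquad \omega_2=\frac{3\Delta_0}4\big[2R-(R^2-1)L\big]. \tag{2.14}$$

The rate is shared equally between $t\bar th$, $t\bar tZ$, $t\bar bW^-$ and $\bar tbW^+$.

For $c=0$, we can compare it with the massless gluon VIB rate $\sigma v_{\rm VIB}=N_c\eta\tilde y_t^4J_0/(4\pi m_S^2)$. Appendix B proves that, at leading order and for every $R\ge1$,

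$$\frac{9}{16(21-2\pi^2)}\;\le\;\frac{g_s^2}{y_t^2(1+R)^2}\,\frac{\sigma v_\phi}{\sigma v_{\rm VIB}}\;\le\;\frac{15}8. \tag{2.15}$$

The lower constant, $0.446$, is attained at $R=1$, and the upper one is approached as $R\to\infty$. Scalar emission thus exceeds gluon VIB for all mediator masses if $y_t^2/g_s^2>0.561$. The Standard Model value at TeV scales is about $0.65$. For $m_T=1.6\,m_S$, the ratio of the two rates is about 9.

### 2.3 The relic density relation

Away from co-annihilations, the $s$-wave relic condition is $\sigma v=\sigma_{\rm th}$. Completing the square in $c$ in eq. (2.3) gives

$$c_\pm=-\frac{\mathcal N+\kappa\omega_1}{\mathcal N+\kappa}\,\hat c_T\pm\frac1{\sqrt{\mathcal N+\kappa}}\sqrt{\frac{4\pi}{N_c}\sigma_{\rm th}-\frac{\tilde y_t^4}{m_S^2}\,\mathcal F}, \tag{2.16}$$

where

$$\mathcal F=\eta J+\frac{\kappa\,m_S^2\hat c_T^2}{\tilde y_t^4}\Big[\omega_2-\omega_1^2+\frac{\mathcal N(\omega_1-1)^2}{\mathcal N+\kappa}\Big] \tag{2.17}$$

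depends on neither $c$ nor $\tilde y_t$. Equation (2.16) replaces the relation of Ref. [6]. Its two branches are not related by $c\to-c$, so the relic density is sensitive to the sign of the contact term.

Since $J>0$ and $\omega_2-\omega_1^2$ is a variance, $\mathcal F$ is strictly positive. No value of $c$ can therefore switch off $s$-wave annihilation:

$$\sigma v\ge\frac{N_c\,\tilde y_t^4}{4\pi m_S^2}\,\mathcal F,\qquad\text{so that a thermal relic has}\qquad \tilde y_t^4\le\frac{4\pi m_S^2\sigma_{\rm th}}{N_c\,\mathcal F}. \tag{2.18}$$

Table 1 compares the two relations for $m_T=1.6\,m_S$, a benchmark of Ref. [6]. We take $\mu=2m_S$ and the round inputs $\alpha_s=0.08$ and $\bar m_t=140$ GeV, the latter also being used in $z$. For this mass ratio,

$$K=10.2,\quad J_0=8.37\times10^{-3},\quad J_1=1.58,\quad\omega_1=1.185,\quad\omega_2=1.436.$$

| | 1 TeV, incoherent sum | 1 TeV, eq. (2.16) | 2 TeV, incoherent sum | 2 TeV, eq. (2.16) |
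|---|---|---|---|---|
| $c$ [TeV$^{-1}$] at $\tilde y_t=0$ | $\pm0.091$ | $\pm0.074$ | $\pm0.089$ | $\pm0.059$ |
| $c$ [TeV$^{-1}$] at $\tilde y_t=1$ | $\pm0.076$ | $+0.030,\ -0.118$ | $\pm0.088$ | $+0.047,\ -0.071$ |
| $\tilde y_t$ at $c=0$ | 1.35 | 1.29 | 2.6 | 2.2 |
| largest $\tilde y_t$ | 1.35 | 3.0 | 2.6 | 4.3 |

**Table 1.** Couplings that give the observed relic density for $m_S=1$ and 2 TeV. The incoherent sum is the formula of Ref. [6] with $m_t=173$ GeV. We use the same $\sigma_{\rm th}$ in all columns, in place of the constant fitted in that work.

In Ref. [6], the contact operator could only lower the required Yukawa coupling. For $c<0$ it also allows much larger values.

## 3 Direct detection prospects

The relic relation fixes the scattering rate when the contact term dominates. We take the renormalised $SSh$ coupling to vanish at zero momentum transfer.

The standard matching $m_t\bar tt\to-\frac{\alpha_s}{12\pi}G^A_{\mu\nu}G^{A\mu\nu}$ [14] gives the coefficient $C_S^g=-c/(24\bar m_t)$ for the operator $\frac{\alpha_s}\pi S^2G^A_{\mu\nu}G^{A\mu\nu}$. The factor $1/12$ is absent from the corresponding expression in Ref. [6].

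The proton coupling is $f_p=-\frac89m_pf_{T_G}C_S^g$, and $\sigma_p\simeq m_p^2f_p^2/(\pi m_S^2)$ [15]. Inserting eq. (2.16) at $\tilde y_t=0$ gives

$$\sigma_p=\frac{4\,m_p^4f_{T_G}^2\,\sigma_{\rm th}}{2187\,m_S^2\,\bar m_t^2\,(\mathcal N+\kappa)}. \tag{3.1}$$

For $m_S=1$ TeV and $f_{T_G}\simeq0.9$, this is about $3\times10^{-50}\,{\rm cm^2}$, more than an order of magnitude below the neutrino floor [16]. Once $\kappa$ dominates, $\sigma_p$ falls as $m_S^{-4}$ instead of $m_S^{-2}$.

## 4 Indirect detection prospects

Destructive interference could hide a thermal relic from indirect searches if freeze-out were controlled by higher partial waves. We examine this possibility for $z\ll1$, at leading order in each channel.

For $c=0$, the velocity dependence of the Born rate is given in Ref. [13]. Its $v^2$ term is the interference of the threshold amplitude with the $\mathcal O(v^2)$ mediator amplitude. The contact term therefore changes $c_T^2$ into $c_T(c+c_T)$:

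$$\delta(\sigma v)=\frac{N_c}{4\pi}\Big[-\frac{2(2R+1)}{3\Delta_0^2}\,c_T(c+c_T)\,v^2+\frac{\tilde y_t^4\,v^4}{15\,m_S^2\Delta_0^4}\Big]. \tag{4.1}$$

In the usual freeze-out approximation, these terms enter the relic condition with $v^2\to3/x_F$ and $v^4\to20/x_F^2$, where $x_F\simeq25$. For the benchmarks of table 1, they change $\hat c_T$ by about 2% and $\mathcal F$ by about 14%.

Appendix B shows that

$$\frac{4\pi}{N_c}\sigma v\ge(c+c_T)^2+f,\qquad f=\frac{\tilde y_t^4\,f_0}{m_S^2\Delta_0^4},\qquad f_0=\frac{2g_s^2}{45\pi^2}+\frac{y_t^2}{80\pi^2}. \tag{4.2}$$

After the above replacements, the second term in the bracket of eq. (4.1) equals $\theta f$, with $\theta=4/(3x_F^2f_0)\simeq0.4$. The first is at most $\theta(c+c_T)^2+3zf$, as follows from $2R+1\le2\Delta_0$ and the inequality $2|AB|\le\theta A^2+B^2/\theta$. Hence $\sigma_{\rm th}\le[1+\theta+\mathcal O(z)]\,\sigma v$, or

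$$\sigma v\big|_{\rm today}\gtrsim0.7\,\sigma_{\rm th}. \tag{4.3}$$

This estimate applies on both branches and for any mediator mass outside the co-annihilation region. It neglects the velocity dependence of the three-body rates. The interference thus shifts the signal into three-body final states while leaving its total size close to the thermal value.

## 5 Summary and conclusions

We have derived the $s$-wave annihilation cross section of top-philic scalar DM with a vector-like mediator and a contact operator. Equation (2.3) is complete at $\mathcal O(\alpha_s)$, with exact masses, and includes the electroweak term that grows as $m_S^2/v_h^2$. That term supplies about half of the rate at $m_S=2$ TeV when either interaction acts alone. For heavy DM it exceeds gluon VIB at every mediator mass, so it also matters in the model without the contact operator.

The relic relation (2.16) depends on the sign of the contact coefficient. In our benchmarks it admits Yukawa couplings about twice as large as before, up to the bound (2.18) set by three-body annihilation.

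We have not included co-annihilations, thermal corrections, $t\bar t$ threshold effects, higher orders in $\tilde y_t$, QCD corrections to scalar emission, or electroweak corrections that lack the factor $m_S^2/v_h^2$. Loop-induced final states such as $gg$ are also omitted. They add to the rate and so tighten the bound (2.18), particularly for a heavy mediator. We have not revisited the collider limits.

## A Details on the QCD corrections

We set $m_S=1$ and write $m=m_t$, $M=m_T$ and $y=\tilde y_t$. Each scalar has momentum $P$. After summing the two orderings of the scalars, a top line absorbs the pair through the vertex $i\Gamma(Q)$, where

$$\Gamma(Q)=c+\frac{2y^2\not{Q}P_R}{M^2-Q^2}.$$

The mediator momentum $Q$ is the mean of the adjacent top momenta $P_1$ and $P_2$, taken along the fermion flow. It follows that

$$2\not{Q}P_R=(\not{P}_1-m)P_R+P_L(\not{P}_2-m)+m. \tag{A.1}$$

We use this identity to isolate a copy of the scalar-vertex correction, which contains all the infrared divergences.

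### A.1 Real emission

Let $e$ be a real transverse gluon polarisation and $q=(p_1-p_2)/2$. Define

$$E_1=\frac{2p_1\!\cdot e+\not{e}\not{k}}{2a},\quad E_2=\frac{-2p_2\!\cdot e+\not{e}\not{k}}{2b},\quad E=E_1+E_2,\quad W=w\,e-[(p_1+p_2)\!\cdot e]\,k.$$

The mediator momenta $q_\pm=q\pm k/2$ satisfy $M^2-q_+^2=\Delta_a$ and $M^2-q_-^2=\Delta_b$. The amplitude is $-g_st^A\,\bar uXv$, with

$$X=E_1\Gamma(q_+)+\Gamma(q_-)E_2-\frac{2y^2}{\Delta_a\Delta_b}\big(\not{q}_-\not{e}\not{q}_++M^2\not{e}\big)P_R. \tag{A.2}$$

Its $c=0$ part was given in another form in Ref. [5]. Between the spinors, eq. (A.1) turns the first two terms into

$$cE+\frac{y^2}{\Delta_a}(mE_1+\not{e}P_R)+\frac{y^2}{\Delta_b}(mE_2+\not{e}P_R).$$

For the third term, we use $\not{q}_-\not{e}\not{q}_+=2(q\cdot e)\not{q}-q^2\not{e}+\frac12\{\not{q},\not{e}\not{k}\}$. The Dirac equation then gives

$$2\big(\not{q}_-\not{e}\not{q}_++M^2\not{e}\big)P_R\to m(aE_1+bE_2)+(\Delta_a+\Delta_b)\not{e}P_R+\not{W}P_R.$$

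The $\not{e}P_R$ terms cancel. Since $\Delta(\Delta-w)=\Delta_a\Delta_b-ab$, we are left with

$$X=(c+c_T)E-\frac{y^2}{\Delta_a\Delta_b}\Big(\not{W}P_R+\frac{m\,ab}\Delta E\Big). \tag{A.3}$$

To square this, let $j=p_1/a-p_2/b$. Then $E=j\cdot e+w\not{e}\not{k}/(2ab)$, and

$$W\!\cdot p_1=-W\!\cdot p_2=ab\,(j\cdot e),\quad W\!\cdot k=0,\quad W\!\cdot e=-w,\quad W^2=-w^2,\quad \sum_e(j\cdot e)^2=\frac\Theta{a^2b^2}.$$

The sums over spins and polarisations are

$$\begin{aligned}\sum|\bar uEv|^2&=\frac{8\rho\,\Theta}{a^2b^2}+\frac{4w^2}{ab},\\ \sum{\rm Re}\,(\bar uEv)^*(\bar u\not{W}P_Rv)&=-\frac{2m(2\Theta+w^3)}{ab},\\ \sum|\bar u\not{W}P_Rv|^2&=2s_{12}(a^2+b^2).\end{aligned} \tag{A.4}$$

The cross section is $\frac{N_c}{4\pi}\frac\eta8\int da\,db\sum|\bar uXv|^2$. The square of the first term in eq. (A.3) is the real correction to a scalar vertex of strength $c+c_T$. The other terms give

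$$\frac{N_c}{4\pi}\,\eta\,\big[2(c+c_T)c_T\,I+y^4J\big], \tag{A.5}$$

with $I$ and $J$ as in eqs. (2.8) and (2.9).

### A.2 Virtual corrections

We use Feynman gauge in $d=4-2\epsilon$ dimensions, with anticommuting $\gamma_5$. The measure is $\int_l=\mu^{2\epsilon}\int d^dl/(i\pi^{d/2})$, with the $\overline{\rm MS}$ constants absorbed. Now $p_{1,2}=P\pm q$ and $q^2=-\rho$, and the denominators are

$$D_0=l^2,\quad D_1=l^2+2l\cdot p_1,\quad D_2=l^2-2l\cdot p_2,\quad D_T=(l+q)^2-M^2.$$

As is familiar for annihilation at rest [17], they are linearly dependent:

$$-\frac1{D_T}=\frac1\Delta-\frac{D_1+D_2}{2\Delta D_T}. \tag{A.6}$$

Write $N_1=\not{p}_1+\not{l}+m$ and $N_2=\not{l}-\not{p}_2+m$. By eq. (A.1), the box diagram equals

$$-\eta y^2\int_l\frac1{D_0D_T}\,\bar u\gamma^\mu\Big[\frac{P_RN_2}{D_2}+\frac{N_1P_L}{D_1}+\frac{mN_1N_2}{D_1D_2}\Big]\gamma_\mu v. \tag{A.7}$$

We apply eq. (A.6) to the last term. The $1/\Delta$ piece is exactly $c_T$ times the scalar-vertex correction, and the rest is infrared finite. Each of the two Yukawa vertex diagrams is the mirror image of the other, and one of them reads

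$$\frac{2\eta y^2}\Delta\int_l\frac{\bar u\gamma^\mu N_1\big[(\not{q}+\not{l})\gamma_\mu\not{q}+M^2\gamma_\mu\big]P_Rv}{D_0D_1D_T}. \tag{A.8}$$

Mirror terms differ by $\bar uP_Rv\leftrightarrow\bar uP_Lv$, so their sum is found by dropping the projector in one of them. Define $\bar uXv=\langle X\rangle\bar uv$. Then $\langle\not{q}\rangle=m$, $\langle\not{P}\rangle=0$ and $\langle\not{P}\not{q}\rangle=1$. Under the integral, a single $\not{l}$ may be replaced by $(l\cdot P)\not{P}+\xi\not{q}$, where

$$\xi=-\frac{l\cdot q}\rho=-\frac{D_T-D_0+\Delta}{2\rho}.$$

Up to $\mathcal O(\epsilon)$ terms that multiply finite integrals, the three numerators are

$$\begin{aligned}n_1&=\langle\gamma^\mu N_1\gamma_\mu\rangle=2m(1-\xi),\\ n_2&=\langle\gamma^\mu N_1N_2\gamma_\mu\rangle=-4(1+\rho)(1+\xi)+d\,D_0,\\ n_3&=\langle\gamma^\mu N_1(\not{q}+\not{l})\gamma_\mu\not{q}\rangle=m\big[-2\rho-4\rho\xi+D_1+(d-1)D_0\big].\end{aligned}$$

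The box remainder and the two vertex diagrams contribute to the coefficient of $\bar uv$ the amount

$$\frac{\eta y^2}\Delta\int_l\frac{(R-\rho)n_1-mn_2+2n_3}{D_0D_1D_T}=\eta c_T\int_l\frac{2(R+1+z)-2(R-1-z)\xi+2D_1+(d-2)D_0}{D_0D_1D_T}. \tag{A.9}$$

With $U=1/\epsilon+L_\mu$, Feynman parameters give

$$\begin{aligned}\int_l\frac1{D_0D_1}&=U+2+\ln\frac Rz,&\qquad\int_l\frac1{D_0D_T}&=U+2-\frac\Delta\rho\ln\frac\Delta R,\\ \int_l\frac1{D_1D_T}&=U+B,&\int_l\frac1{D_0D_1D_T}&=C_0.\end{aligned}$$

The mediator self-energy is $\eta\int_l[(2-d)(\not{q}+\not{l})+dM]/(D_0D_T)$. After subtracting the on-shell mass counterterm $\eta M(3U+4)$, it becomes $\eta(\Sigma_V\not{q}+\Sigma_SM)$, with

$$\Sigma_V=-U-1+\frac R\rho-\frac{R^2-\rho^2}{\rho^2}\ln\frac\Delta R,\qquad\Sigma_S=U+2-\frac{4\Delta}\rho\ln\frac\Delta R.$$

Its contribution is

$$-\frac{\eta c_T}\Delta\big[(R-\rho)\Sigma_V+2R\Sigma_S\big]=\eta c_T\Big[-U-\frac\Delta\rho+\frac{\Delta^2+4R\rho}{\rho^2}\ln\frac\Delta R\Big]. \tag{A.10}$$

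Equations (A.9) and (A.10) sum to $\eta c_T(3/\epsilon+V)$, with $V$ given by eq. (2.6).

Both $c$ and $y$ renormalise like a quark mass, with the factor $1-3\eta/\epsilon$. The coupling counterterm is therefore $-3\eta(c+2c_T)/\epsilon$. Its part proportional to $c+c_T$ renormalises the scalar vertex with its external legs, and the rest cancels the pole above.

The scalar-vertex terms, real and virtual, sum to $\mathcal N(c+c_T)^2$. The remainder adds $2\eta\beta^3(c+c_T)c_TV$. Together with eq. (A.5), this gives the QCD part of eq. (2.3).

### A.3 The limit of heavy dark matter

**Virtual part.** As $z\to0$, $B\to2+(R-1)\ln(1-1/R)$. For $C_0$, we split the integral at $x_0$, with $z\ll x_0\ll1$, and put $u=2/\Delta_0$. For $x>x_0$ we may set $z=0$, and this region contributes to $-2C_0$

$$-L\ln x_0+{\rm Li}_2\Big(\frac1{1-R}\Big)+{\rm Li}_2(u)-{\rm Li}_2\Big(\frac u2\Big).$$

For $x<x_0$, the substitution $x=zt/2$ gives

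$$\int_0^{2x_0/z}\frac{dt}{1-t}\ln\Big(1+u\,\frac{1-t}t\Big)\simeq L\ln\frac{x_0\Delta_0}z-\frac{L^2}2+{\rm Li}_2(u),$$

as can be verified by differentiating in $u$. Landen's identity reduces the sum to

$$-2C_0\simeq L\ln\frac{R^2-1}{Rz}+{\rm Li}_2(u)-\frac Y2,$$

and eq. (2.6) becomes

$$V\simeq3L_\mu+5-R+4(2R-1)\ln\frac{\Delta_0}R+(R-1)(R-3)L+(R-1)\ln\frac Rz+\Delta_0^2C_0. \tag{A.11}$$

**Real part.** Let $[i,j]=\int da\,db\,\Delta_a^{-i}\Delta_b^{-j}$, taken at $z=0$ over $a+b<2$. Direct integration gives

$$\begin{gathered}[1,0]=2-(R-1)L,\qquad[2,0]=L-\frac2{\Delta_0},\qquad[2,1]=\frac L{R\Delta_0},\qquad[2,2]=\frac L{2R^2}-\frac1{R\Delta_0^2},\\ [1,-1]=3R+\frac{\Delta_0^2-4R^2}2L,\qquad[2,-1]=2RL-\frac{4R+2}{\Delta_0}.\end{gathered}$$

Moreover $[1,1]=Y$, because both sides have $R$-derivative $-2[2,1]$ and vanish at infinity.

By the symmetry $a\leftrightarrow b$,

$$I\simeq\frac12\int da\,db\,\frac{w^2}{a\Delta_b}+2(R-1)\big([1,0]-RY\big).$$

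At fixed $b$, the limits of $a$ are $a_+\simeq2-b$ and $a_-\simeq zb/[2(2-b)]$. The first term is thus

$$\frac12\int_0^2\frac{db}{\Delta_0-b}\Big[b^2\ln\frac{2(2-b)^2}{zb}+2+2b-\frac32b^2\Big].$$

Performing this integral yields

$$I\simeq\Big(\frac{\Delta_0^2L}2-R-2\Big)\ln\frac4z-\frac{\Delta_0^2}2\big[{\rm Li}_2(u)+L^2\big]+\frac{13R+1}2-\frac{(R-1)(11R-3)}4L-2R(R-1)Y. \tag{A.12}$$

The sum $K=V+I+\delta_m$ is the expression in eq. (2.11).

We expand $J$ at fixed $\Delta$, so that its leading term is $J_0(R-z)$. At order $z$ there are two contributions: the explicit term in eq. (2.9), and the removal of the strip $a<a_-$ and its mirror image. The strip along $s_{12}=0$ does not contribute, since the leading integrand vanishes there. Hence

$$J_1=\int_0^2\frac{b^3\,db}{(\Delta_0-b)^2}+\int da\,db\,\frac{2Rs_{12}ab+w^2(\Delta_0w-ab)}{\Delta_a^2\Delta_b^2}.$$

The first integral is $2\Delta_0^2/(R-1)-3\Delta_0^2L+4R+6$. The second is

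$$\begin{aligned}&4\Delta_0^2(\Delta_0^2-2R^2)[2,2]+8\Delta_0(2R^2-\Delta_0)[2,1]+2\Delta_0(1-3R)[2,0]\\&\qquad-2(3R+1)^2Y+8(2R+1)[1,0]-2[1,-1]-4.\end{aligned}$$

Their sum is $J_1$ in eq. (2.11). The same table of integrals gives $J_0$.

### A.4 Checks

Besides ultraviolet finiteness, the result passes two independent tests.

**Mass singularities.** The coefficient of $\ln(1/z)$ in $V+\delta_m$ is $R+2-\Delta_0^2L/2$. In eq. (A.12) it is exactly the opposite. The real and virtual logarithms thus cancel for every $R$, as the Kinoshita–Lee–Nauenberg theorem requires [18].

**Low-energy theorem.** As for soft Higgs bosons [19], the amplitude at $P=0$ is minus the second derivative of the top pole mass with respect to a constant field $S$. Diagonalising the $t$–$T$ mass matrix shifts the light running mass by

$$-\frac{S^2}2\Big[c+\frac{y^2\bar m}{\bar M^2-\bar m^2}\Big].$$

At one loop the pole mass depends only on this running mass, and its derivative is the scalar form factor at zero momentum. We must therefore have $c_T(1+\eta V)=y^2\bar m/(\bar M^2-\bar m^2)$. With $\tau=m^2/M^2$, this requires

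$$V\big|_{m_S=0}=3L_\mu+4+3\,\frac{1+\tau}{1-\tau}\ln\tau. \tag{A.13}$$

Continuing eq. (2.7) to $m_S=0$ gives $B=1+\tau\ln\tau/(1-\tau)$ and $\Delta C_0=\ln\tau+(1-\tau)\ln(1-\tau)/\tau$. On inserting these in eq. (2.6), the $\ln(1-\tau)$ terms cancel and eq. (A.13) is reproduced for all $\tau$.

## B Details on the bounds

**Proof of eq. (2.15).** At $c=0$ we have $\kappa c_T^2=y_t^2\tilde y_t^4/(12\pi^2m_S^2\Delta_0^2)$ and $\eta=g_s^2/(12\pi^2)$. The middle expression in eq. (2.15) is therefore $\omega_2/(\Delta_0^4J_0)$.

In eq. (2.9) at $z=0$, use the symmetry $a\leftrightarrow b$ and substitute $b=(2-a)t$. This gives

$$\frac{\Delta_0^4J_0}{\omega_2}=\frac83\,\overline{\psi},\qquad\psi(a)=\int_0^1dt\,(1-t)\Big[\frac{a\Delta_0}{\Delta_0-(2-a)t}\Big]^2,$$

where the bar denotes the average over $0<a<2$ with weight $(2-a)^2/(\Delta_0-a)^2$.

For $\Delta_0\ge2$, the function $\psi$ increases with $a$ and decreases with $\Delta_0$. Raising $\Delta_0$ to $\Delta_0'$ multiplies the weight by $(\Delta_0-a)^2/(\Delta_0'-a)^2$, which decreases with $a$. By Chebyshev's integral inequality, this reweighting cannot raise the average of an increasing function. Hence $\overline\psi$ decreases with $R$, and it suffices to evaluate the endpoints.

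At $R=1$, $\omega_2=3$ and $J_0=7-2\pi^2/3$. As $R\to\infty$, $\psi\to a^2/2$ and $\overline\psi\to1/5$. These values give the two constants in eq. (2.15).

**Proof of eq. (4.2).** Since $\Delta_a,\Delta_b\le\Delta_0$, eq. (2.9) gives $J_0\ge8/(15\Delta_0^4)$. This is the $g_s^2$ term of $f_0$.

The integral in eq. (2.13) is at least $c_T^2$ times the variance of $\Delta_0/(\Delta_0-a)$, taken with the weight $\frac38(2-a)^2$. This function has slope at least $1/\Delta_0$, and the variance of $a$ is $3/20$. Hence $\omega_2-\omega_1^2\ge3/(20\Delta_0^2)$, which gives the $y_t^2$ term. Adding the Born rate yields eq. (4.2).
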